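# A short proof of Ribón's theorem on separatrices of completely integrable foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ribón proved that a germ of holomorphic foliation of codimension $q\ge2$, with an isolated singularity and $q$ independent meromorphic first integrals, has infinitely many separatrices. We give a short proof of this theorem and of its topological version by working on the holonomy groupoid. The method also shows that the separatrices are uncountable, and that a completely integrable germ of this kind has dimension one.

## 1. Introduction

Let $n=p+q$ with $p,q\geq 1$. Write $B_r$ and $S_r$ for the open ball and the sphere of radius $r$ about $0\in\mathbb C^n$. Put $B_r^*=B_r\setminus\{0\}$, $B=B_1$ and $B^*=B_1^*$.

Throughout, $\mathcal F$ is a nonsingular holomorphic foliation of $B^*$ of dimension $p$ and codimension $q$, and $L_x$ is the leaf through $x$. The origin is *singular* if $\mathcal F$ does not extend to a nonsingular foliation of $B$. After rescaling, every germ with an isolated singularity has such a representative. A *separatrix* is a leaf whose closure contains $0$.

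**Theorem A** (Ribón [R, Theorem 1]). *Let $q\ge2$ and let the origin be singular. Suppose that $\mathcal F$ is completely integrable, that is, it has first integrals $f_1,\dots,f_q$, meromorphic near $0$, with $df_1\wedge\dots\wedge df_q\not\equiv0$. Then there are infinitely many germs at $0$ of invariant analytic varieties of dimension $p$.*

**Theorem B** (Ribón [R, Theorem 2]). *Let $q\ge2$ and let the origin be singular. Suppose that every leaf is closed in $B^*$, and that every leaf closed in $B$ has finite holonomy. Then the same conclusion holds.*

Pinheiro and Reis [PR] had earlier treated the case $n=3$ with holomorphic first integrals, under an extra hypothesis on the reduction of singularities. To our knowledge, [R] contains the only previous proof of either theorem.

### What is new

We keep Ribón's overall plan. If there are finitely many separatrices, the holonomy projection to a transversal becomes a single-valued first integral, and this forces the origin to be nonsingular. The work in [R] lies in deducing Theorem A from Theorem B and in controlling that projection. We replace both parts.

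1. **From B to A.** In [R, §2], closedness of the leaves is proved by a valuation argument, the construction of purely meromorphic first integrals, and a descending induction on invariant subvarieties. Finiteness of holonomy is imported from the theory of pro-algebraic groups of formal diffeomorphisms. We get both from one observation: *the graph of a holonomy germ is a local irreducible component of the analytic set $\{f(x)=f(y)\}$* (Lemma 3).

2. **The first integral.** In [R, §§2.2–3.3], one proves a stability theorem using Stein tubular neighbourhoods, and then the existence of a separatrix. One then builds and analyses a fundamental system of invariant neighbourhoods, using the local conic structure and the Hausdorff metric. We instead apply Ehresmann's fibration argument on the holonomy groupoid (Lemma 1). Two uses of it give a finite covering, and a section of that covering gives the first integral.

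We also include a short proof of the classical rank lemma that [R] quotes at the end (Lemma 2). No result of [R] is used. The proofs of Theorems A and B need only textbook facts about manifolds, foliations [CL, MM] and analytic sets [Ch, GR].

Section 5, which is not needed for those proofs, gives two strengthenings.

**Theorem C.** (i) *In Theorems A and B there are uncountably many such varieties.* (ii) *The hypotheses of Theorem A force $p=1$.*

Cerveau and Lins Neto asked whether a codimension two foliation on $(\mathbb C^4,0)$ can have an isolated singularity [CeL, Problem 1]. By (ii), a completely integrable one cannot.

**Further credit.** The use of transversality between separatrices and a sphere goes back to Moussu [Mo]. The holonomy groupoid is classical [W], and Lemma 1 is a form of Reeb stability. Algebraic or analytic graphs of foliations are used for other purposes in [Bo, MV, RS].

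## 2. Preliminaries

A leaf that is closed in $B^*$ is a closed complex submanifold of $B^*$ [CL, Ch. III]. If it is a separatrix, then by the Remmert–Stein theorem adding $0$ gives an analytic subset of $B$ of pure dimension $p$. Distinct leaves are disjoint, so they give distinct germs. In Theorem B it therefore suffices to find infinitely many separatrices.

### The holonomy groupoid

Let $\gamma$ be a path in a leaf from $x$ to $y$. Let $v$ be a germ at $y$ of a submersion to $\mathbb C^q$ defining $\mathcal F$. It continues analytically backwards along $\gamma$ to such a germ $u$ at $x$. The germ at $(x,y)$ of the manifold
$$\{(x',y'):u(x')=v(y')\}\tag{1}$$
does not depend on $v$. We call it the *arrow* of $\gamma$. Two paths from $x$ to $y$ have the same arrow exactly when they have the same holonomy.

Let $G$ be the set of arrows. Let $s,t:G\to B^*$ send an arrow to its source $x$ and its target $y$, and let $1_x$ be the arrow of the constant path at $x$. The germs of (1) at points near $(x,y)$ are again arrows. So the sets (1) are charts that make $G$ a complex manifold of dimension $n+p$. It is Hausdorff by the identity theorem. The following standard facts can be read off from the charts (see [W] or [MM, Ch. 5]).

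* **(G1)** The maps $s,t$ are submersions, and $x\mapsto1_x$ is continuous. The fibre $G_x=s^{-1}(x)$ is connected, and $t:G_x\to L_x$ is a covering whose degree is the order of the holonomy group.
* **(G2)** Let $T$ be a $q$-dimensional complex submanifold transverse to $\mathcal F$. Then $s:t^{-1}(T)\to B^*$ is a local biholomorphism. For each local inverse $\sigma$, the map $t\circ\sigma=(v|_T)^{-1}\circ u$ is a submersion defining $\mathcal F$.

For $0<|x|<r<1$ put
$$K_r(x)=\text{the connected component of }1_x\text{ in }G_x\cap\{|t|\le r\},$$
and write $K_r(U)=\bigcup_{x\in U}K_r(x)$. By path lifting, $K_r(x)$ contains the arrow of every leafwise path in $\overline B_r$ starting at $x$.

Let $C_r$ be the compact set of points of $S_r$ where $\mathcal F$ is tangent to $S_r$. By Sard's theorem, a given leaf misses $C_r$ for almost every $r$.

**Lemma 1.** *Suppose that $K_r(x)$ is compact and that $t(K_r(x))$ misses $C_r$. Then, for every small enough open neighbourhood $U$ of $x$, the set $K_r(U)$ is open in $\{|t|\le r\}$ and $s:K_r(U)\to U$ is proper.*

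*Proof.* Put $K=K_r(x)$ and $M=\{|t|\le r\}$. Since $t$ is a submersion, $M$ is a manifold with boundary. By hypothesis, $G_x$ is transverse to $\partial M$ along $K$. Hence $K$ is open in $M\cap G_x$, and both $s$ and $s|_{\partial M}$ are submersions near $K$.

Now apply Ehresmann's argument. Lift the real coordinate vector fields of $\mathbb C^n$ through $s$ to vector fields near $K$ that are tangent to $\partial M$. As $K$ is compact, their flows identify an open neighbourhood of $K$ in $M$ with $U\times K$, in such a way that $s$ is the first projection.

Each slice $\{x'\}\times K$ is connected, compact and open in $M\cap G_{x'}$, so it is a component of that set. For $x'$ near $x$ it contains $1_{x'}$, and hence equals $K_r(x')$. ∎

**Lemma 2.** *Let $q\ge2$, and let $J$ be a $q\times n$ matrix of functions holomorphic near $0\in\mathbb C^n$. If $J$ has rank $q$ on a punctured neighbourhood of $0$, then $J(0)$ has rank $q$.*

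*Proof.* We first show that any such matrix has rank $q$ or $0$ at the origin. Suppose $\lambda_0J(0)=0$ for a row vector $\lambda_0\ne0$. Near $(0,\lambda_0)\in\mathbb C^n\times\mathbb C^q$, the $n$ equations $\lambda J(x)=0$ define a set of dimension at least $q$. This set lies in $\{0\}\times\mathbb C^q$. So $\lambda J(0)=0$ for all $\lambda$ near $\lambda_0$, and $J(0)=0$.

Now suppose $J(0)=0$. Fix a small sphere $S_\delta$. Add to $J$ a constant matrix of rank one, so small that the sum still has rank $q$ on $S_\delta$. The points of $B_\delta$ where the sum has rank less than $q$ form a compact analytic set, hence a finite set. So the sum satisfies the hypothesis of the lemma. But its rank at $0$ is $1$, which is neither $0$ nor $q$. ∎

## 3. Proof of Theorem B

Suppose there are only finitely many separatrices, and let $\Sigma$ be their union together with $0$. It is an analytic subset of $B$ of codimension at least $2$. Fix $r\in(0,1)$ with $C_r\cap\Sigma=\emptyset$.

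For $x\notin\Sigma$, the leaf $L_x$ is closed in $B$ and has finite holonomy. By (G1) the map $t:G_x\to B$ is proper. Thus
$$K_\rho(x)\text{ is compact whenever }x\notin\Sigma\text{ and }|x|<\rho<1.\tag{2}$$

**Step 1. Leaves passing near $0$ stay near $\Sigma$.** We claim that *if $x_k\to0$, $y_k\in t(K_r(x_k))$ and $y_k\to y$, then $y\in\Sigma$.*

Suppose $y\notin\Sigma$. Choose $\rho\in(r,1)$ such that $L_y$ misses $C_\rho$. By (2) and Lemma 1, $y$ has a compact neighbourhood $V$ such that $K_\rho(V)$ is compact.

The points $x_k$ and $y_k$ lie in a connected subset of the manifold $L_{x_k}\cap B_\rho$, so a leafwise path in $B_\rho$ joins $y_k$ to $x_k$. For large $k$ it follows that $x_k$ lies in $t(K_\rho(V))$, a compact subset of $B^*$. This contradicts $x_k\to0$.

**Step 2. A transversal.** Take $x_k\to0$ in $B_{r/2}\setminus\Sigma$. The leaf $L_{x_k}$ is closed in $B$, and it is not compact, by the maximum principle. So some leafwise path in $\overline B_{r/2}$ joins $x_k$ to a point $y_k\in S_{r/2}$. Passing to a subsequence, $y_k\to a$, and $a\in\Sigma$ by Step 1.

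Let $T$ be an open ball centred at $a$ in a complex affine $q$-plane transverse to $L_a$. Take it so small that $T$ is transverse to $\mathcal F$, that $\overline T\subset B_r^*$, and that $\partial T=\overline T\setminus T$ misses $\Sigma$. For large $k$, the plaque of $y_k$ in a small flow box at $a$ meets $T$. Hence
$$t(K_r(x_k))\cap T\neq\emptyset\quad\text{for large }k.\tag{3}$$

The compact set $C_r\cup\partial T$ misses $\Sigma$. By Step 1 there is $\varepsilon\in(0,r)$ such that
$$t(K_r(x))\cap(C_r\cup\partial T)=\emptyset\quad\text{for all }x\in B_\varepsilon^*.\tag{4}$$

**Step 3. A finite covering.** Put
$$\Omega=B_\varepsilon\setminus\Sigma,\qquad E=K_r(\Omega)\cap t^{-1}(T).$$
By (2) and (4), Lemma 1 applies at every point of $\Omega$. So $K_r(\Omega)$ is open in $\{|t|\le r\}$ and proper over $\Omega$.

It follows that $E$ is open in $t^{-1}(T)$, so $s:E\to\Omega$ is a local biholomorphism by (G2). By (4), $E=K_r(\Omega)\cap t^{-1}(\overline T)$ is closed in $K_r(\Omega)$, so $s:E\to\Omega$ is proper. It is therefore a finite covering, and $E\ne\emptyset$ by (3).

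Since $\Sigma$ has real codimension at least $4$, the set $\Omega$ is connected and simply connected. Hence the covering has a holomorphic section $\sigma$. By (G2),
$$H=t\circ\sigma:\Omega\to T\subset\mathbb C^q$$
is a bounded holomorphic submersion defining $\mathcal F$.

**Step 4. The contradiction.** By Riemann's theorem, $H$ extends holomorphically to $B_\varepsilon$. By continuity, $dH$ vanishes on the tangent spaces of $\mathcal F$ throughout $B_\varepsilon^*$.

In a flow box in $B_\varepsilon^*$, with transverse coordinate $w\in\mathbb C^q$, we thus have $H=\varphi(w)$. There the critical set of $H$ is the zero set of the single function $\det D\varphi(w)$. It lies in $\Sigma$, which has codimension at least $2$, so it is empty.

Hence $dH$ has rank $q$ on $B_\varepsilon^*$, and by Lemma 2 also at $0$. The fibres of $H$ then extend $\mathcal F$ as a nonsingular foliation across the origin. This contradiction proves Theorem B. ∎

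## 4. Proof of Theorem A

After shrinking and rescaling $B$, write $f_i=\alpha_i/\beta_i$ with $\alpha_i,\beta_i$ holomorphic on $B$ and $\beta=\beta_1\cdots\beta_q\not\equiv0$. Theorem A follows from Theorem B and the next lemma.

**Lemma 3.** *Every leaf has finite holonomy and is closed in $B^*$.*

*Proof.* Consider the analytic set
$$A=\{(x,y)\in B\times B:\ \alpha_i(x)\beta_i(y)=\alpha_i(y)\beta_i(x)\text{ for }1\le i\le q\}.$$
Let $W\subset B^*$ be the dense open set where $\beta\neq0$ and $f=(f_1,\dots,f_q)$ is a submersion. In $W\times W$ the set $A$ is given by $f(x)=f(y)$, so there it is a manifold of dimension $n+p$.

If $x,y\in W$ lie on one leaf $L$, then $f(x)=f(y)$, because $f$ is constant on the connected manifold $L\setminus\{\beta=0\}$. Such pairs are dense in every chart (1), since $s$ and $t$ are open maps. So each chart is an $(n+p)$-dimensional manifold contained in $A$, and $A$ has dimension $n+p$ at a dense set of its points. Consequently:

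> *Every arrow from $x$ to $y$ is an irreducible component of the germ of $A$ at $(x,y)$.*

The germ of $A$ at $(x,x)$ has finitely many components. So the holonomy group at $x$ is finite.

Let $\nu:\widehat A\to A$ be the normalization. It is a finite holomorphic map, and its points over $z\in A$ are the irreducible components of the germ $(A,z)$. Near a point given by a smooth component, $\nu$ is an isomorphism onto that component. Thus $G$ is an open subset of $\widehat A$, and $\nu$ extends $(s,t)$.

Fix $x\in B^*$. The connected $p$-dimensional manifold $G_x$ is open in the analytic set $\nu^{-1}(\{x\}\times B)$. It therefore lies in one $p$-dimensional irreducible component of that set. Since $\nu$ is finite, the image of this component is $\{x\}\times Z$, where $Z$ is a $p$-dimensional analytic subset of $B$ containing $L_x$.

In any flow box, each plaque of $L_x$ is an irreducible component of the intersection of $Z$ with the box. Irreducible components form a locally finite family, so $L_x$ is closed in $B^*$. ∎

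This completes the proofs of Theorems A and B.

## 5. Complement: proof of Theorem C

### (i) Uncountably many separatrices

By Lemma 3 it suffices to treat Theorem B. Suppose there are countably many separatrices, and define $\Sigma$ as in Section 3.

Sard's theorem still provides $r$, and (2) and Step 1 are unchanged. The set $\Sigma$ meets a transversal in a countable set, so in Step 2 we can still choose the radius of $T$ with $\partial T\cap\Sigma=\emptyset$.

In Step 3 take instead
$$\Omega=\{x\in B_\varepsilon^*:K_r(x)\text{ is compact}\}.$$
This set is open by (4) and Lemma 1, and it contains $B_\varepsilon\setminus\Sigma$ by (2). Its complement in $B_\varepsilon$ thus lies in a countable union of submanifolds of real codimension at least $4$. By general position $\Omega$ is connected and simply connected, and we obtain $H$ as before.

Closed sets of zero $(2n-1)$-dimensional Hausdorff measure are removable for bounded holomorphic functions [Ch, Appendix 1]. So $H$ extends to $B_\varepsilon$. Since $\Sigma$ contains no germ of a hypersurface, Step 4 gives the same contradiction. ∎

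### (ii) The dimension is one

We use Grothendieck's connectedness theorem [G, Exposé XIII, Théorème 2.1] in the following form.

> *Let $X$ be the common zero set of $m$ holomorphic functions on an irreducible analytic germ of dimension $d$. If $X$ is the union of two proper analytic subgerms, their intersection has dimension at least $d-m-1$.*

The cited theorem concerns complete local rings. It applies because the completed local ring of an irreducible analytic germ is a domain.

Keep the notation of Section 4, and write $\nu=(s,t)$ on all of $\widehat A$. Suppose $p\ge2$. We show that there is at most one separatrix, which contradicts Section 3.

Since $\nu$ is finite and punctured balls are connected, $1_x$ tends to a point $o\in\widehat A$ as $x\to0$. The germ $(\widehat A,o)$ is irreducible of dimension $n+p$. So the germ $Y$ of $t^{-1}(0)$ at $o$ has dimension at least $p$. As $\nu$ is finite, $s$ is not constant on $Y$. It therefore suffices to prove that, for every separatrix $L$, the map $s$ sends $Y$ into $\Gamma=L\cup\{0\}$, since two such sets $\Gamma$ meet only at $0$.

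Put
$$P=G\cap t^{-1}(\Gamma),\qquad N=\nu^{-1}\big((\Gamma\times\{0\})\cup(\{0\}\times\Gamma)\big).$$
Then $\dim N\le p$. The map $\nu:P\to L\times L$ is a local homeomorphism. By Lemma 3 its fibres all have the same finite cardinality, so it is proper. Hence $\overline P\subset P\cup N$, and $P$ is open and closed in $t^{-1}(\Gamma)\setminus N$.

Let $\Gamma_0$ be an irreducible component of the germ $(\Gamma,0)$, and let $X$ be the germ of $t^{-1}(\Gamma_0)$ at $o$. We can identify $X$ with the set defined by the $n$ equations $t(g)=y$ in $(\widehat A,o)\times\Gamma_0$, an irreducible germ of dimension $n+2p$.

Each irreducible component of $X$ thus has dimension at least $2p$, and in an irreducible representative of it the complement of $N$ is connected and dense. So each component either lies in $\overline P$ or is disjoint from $P$. Components of the first kind exist, because $X$ contains the arrows $1_y$ for $y\in\Gamma_0\setminus\{0\}$ near $0$.

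Components of different kinds meet only inside $N$, and $\dim N\le p<2p-1$. By the connectedness theorem, all components are of the first kind. Thus $Y\subset X\subset\overline P$, and $s(Y)\subset\Gamma$. ∎

## References

[Bo] P. Bonnet, *Minimal invariant varieties and first integrals for algebraic foliations*, arXiv:math/0602274.

[CL] C. Camacho and A. Lins Neto, *Geometric Theory of Foliations*, Birkhäuser, 1985.

[CeL] D. Cerveau and A. Lins Neto, *Codimension two holomorphic foliations*, J. Differential Geom. 113 (2019); arXiv:1605.09709.

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[G] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux* (SGA 2), North-Holland, 1968.

[GR] H. Grauert and R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[MM] I. Moerdijk and J. Mrčun, *Introduction to Foliations and Lie Groupoids*, Cambridge University Press, 2003.

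[Mo] R. Moussu, *Sur l'existence d'intégrales premières holomorphes*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998).

[MV] C. E. Martínez and A. Verjovsky, *Bounded leaf volumes and analytic quotients of singular holomorphic foliations*, arXiv:2610.22920.

[PR] S. Pinheiro and H. Reis, *Topological aspects of completely integrable foliations*, J. London Math. Soc. (2) 89 (2014); arXiv:1209.2956.

[R] J. Ribón, *Completely integrable foliations: singular locus, invariant curves and topological counterparts*, arXiv:2501.04110.

[RS] F. Reis and B. Scárdua, *Growth of leaf counts and a logarithmic criterion for holomorphic first integrals of foliation germs*, arXiv:2611.35943.

[W] H. E. Winkelnkemper, *The graph of a foliation*, Ann. Global Anal. Geom. 1 (1983).
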